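# Non-structure and Stability for Abstract Classes with Amalgamation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak K$ be an abstract elementary class with a monster model. We prove the following dichotomy in ZFC, without assuming tameness. Either $\mathfrak K$ has $2^\lambda$ non-isomorphic models in every large enough regular $\lambda$, or, for every beth fixed point $\kappa>LS(\mathfrak K)$ of countable cofinality, $\mathfrak K$ is stable in $\kappa$ and has a saturated model of cardinality $\kappa$ over which types are determined by restrictions of a fixed small size. This proves, for large regular cardinals, Shelah's conjecture that unsuperstable classes have the maximal number of models.

## Annotated Content

§0 Introduction. [We state the results and quote what we need.]

§1 The Framework. [Without the order property, EM sequences have averages over sets of any size.]

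§2 Moving Many Indices. [Terms with the same average can be exchanged at many places at once. Hence averages have small bases.]

§3 Approximating a Type. [A type over a sufficiently saturated model is locally an average.]

§4 EM Models on Trees. [We build a functor on trees with $\omega+1$ levels.]

§5 Many Models. [A type which is not an average yields many models.]

§6 Stability and Superstability. [We derive the theorems.]

## §0 Introduction

We ask what follows from $I(\lambda,\mathfrak K)<2^\lambda$, where $I(\lambda,\mathfrak K)$ counts the models of cardinality $\lambda$ up to isomorphism.

In [Sh:394], Shelah derives three things from categoricity: stability (1.7), superstability (5.7), and, for suitable categoricity cardinals, that types over saturated models are determined by small restrictions (9.3). He gets many models from unsuperstability only with a Ramsey cardinal (5.9), using Grossberg–Shelah [GrSh:238]. He conjectures that ZFC suffices (5.6(1)).

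The categoricity side has since advanced greatly. Eventual categoricity for classes with amalgamation is proved in [ShVa] under the weak GCH, and the preprint [OA] gives eventual categoricity in ZFC for all abstract elementary classes. The next step towards a main gap is to replace "one model" by "fewer than $2^\lambda$ models".

Unsuperstability is known to give many models for first order theories [Sh:c, VIII], and in most cardinals for homogeneous structures [HySh]. Superstability for tame classes is developed in [GrVa] and [Va]. Indiscernibles indexed by trees of height $\omega$ are obtained in ZFC in [BaSh] and [Bo]. For non-structure, the branches must index elements too, and this is where large cardinals were used.

Let $h(\nu)=\beth_{(2^\nu)^+}$, and let $h^k$ be its $k$-th iterate.

**0.1 Theorem.** *Let $\mathfrak K$ be an abstract elementary class with amalgamation, joint embedding and arbitrarily large models. At least one of the following holds.*

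*(A) For every large enough $\lambda$ we have $I(\lambda,\mathfrak K)=2^\lambda$ if $\lambda$ is regular, and $I(\lambda,\mathfrak K)\ge 2^{<\lambda}$ if $\lambda$ is singular.*

*(B) For every $\kappa=\beth_\kappa>LS(\mathfrak K)$ of cofinality $\aleph_0$:*

- *(a) $\mathfrak K$ is stable in $\kappa$;*
- *(b) there is a saturated $M\in K_\kappa$;*
- *(c) two types over $M$ are equal if they agree on every $\le_{\mathfrak K}$-submodel of cardinality $h^2(LS(\mathfrak K))$.*

For a first order theory, stability in such a $\kappa$ is equivalent to superstability. Note that (c), a form of tameness, is a conclusion.

**0.2 Corollary.** *If $\mathfrak K$ is as above and is not $(\mu,1)$-superstable for some $\mu\ge LS(\mathfrak K)$, then (A) holds.*

These results fall short of a main gap: we obtain no decomposition of models. We also do not get $2^\lambda$ at singular $\lambda$, and the threshold in (A) depends on the class.

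Several ideas are borrowed. Averages and the splitting argument come from [Sh:300, Ch. I]. Adding automorphisms to a blueprint as new functions comes from [Sh:394, §8]. The use of stationary sets is that of [Sh:c, VIII §2]. The new steps are 2.2 and 3.4, which let us build the branches as limits instead of homogenizing them.

**0.3 Notation.** Item numbers in [Sh:394] refer to the arXiv version. We work in a monster model $\mathfrak C$. For convenience it is a proper class; each argument uses only a set-sized part of it.

Types are orbits, and $a\equiv_A b$ means that an automorphism fixing $A$ sends $a$ to $b$. "Embedding" means $\le_{\mathfrak K}$-embedding. Embeddings between submodels of $\mathfrak C$ extend to automorphisms.

The cardinals $\theta,\nu,\rho$ are at least $LS(\mathfrak K)$. A $\nu$-tuple has length at most $\nu$. A set $X$ is also regarded as a tuple indexed by itself, and a *copy* of $X$ is the image of this tuple under an automorphism.

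A model is $\chi$-saturated if it realizes all types of tuples of length $<\chi$ over its subsets of size $<\chi$. For $\chi>LS(\mathfrak K)$ it suffices to check $1$-types over submodels [Sh:394, §2]. Every set of size $\le\nu$ lies in a $\nu^+$-saturated model of size $\le2^\nu$.

**0.4 Fact** ([Sh:394, 4.6(3), 4.8(1)], based on [Sh:300, III §3]). *Suppose there are $\nu$-tuples $d_i$ $(i<h(\nu))$ with $d_id_j\not\equiv d_ld_k$ whenever $i<j$ and $k<l$. Then $I(\lambda,\mathfrak K)=2^\lambda$ for all $\lambda>\nu^+$.*

**0.5 Definition.** A *blueprint* is a $\Phi$ proper for linear orders as in [Sh:394, 0.6]. Its size is that of its vocabulary. We write $\Phi(I)$ for $EM_\tau(I,\Phi)\in K$. So embeddings of orders induce embeddings of models, and every element is the value of a term at a finite increasing tuple from $I$.

We write $\Phi\le\Psi$ if the terms of $\Phi$ are terms of $\Psi$, with the same values, and always $\Phi(I)\le_{\mathfrak K}\Psi(I)$. Increasing chains of blueprints have unions. Any $\theta$ terms of $\Psi$ belong to some $\Phi\le\Psi$ of size $\theta$.

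**0.6 Fact** (Morley's method; see [Sh:394, 4.6(5)]). *Let $\mathcal F$ be a set of at most $\nu$ functions into $\mathfrak C$, each defined on the increasing $k$-tuples from $h(\nu)$ for some $k\ge0$. There is a blueprint $\Psi$ of size $\nu$, with a term for each $F\in\mathcal F$, having the following property. For every finite order $I$ there are an increasing $\pi:I\to h(\nu)$ and an embedding $\Psi(I)\to\mathfrak C$ sending each $F(\bar\imath)$ to $F(\pi\bar\imath)$.*

We say that $\Psi$ is *extracted* from $\mathcal F$. The following statements pass to $\Psi$ when they involve finitely many indices and hold for every choice of them:

- equalities between values;
- the type of a tuple of values;
- that a set of values is a $\le_{\mathfrak K}$-submodel (by the coherence axiom);
- that a map between such sets is an embedding.

In particular, if $\mathcal F$ contains the terms of a copy of $\Phi(h(\nu))$, then $\Phi\le\Psi$. If the constants of $\mathcal F$ list a model $N$, we can place $\Psi(\mathrm{Ord})$ in $\mathfrak C$ over $N$.

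## §1 The Framework

**1.1 Hypothesis** (through §5). $\mathfrak K$ is as in 0.1, and the assumption of 0.4 fails for every $\nu$. Taking $d_i=a_ib_i$, we get:

$(*)_\nu$ There are no $\nu$-tuples $a_i,b_i$ $(i<h(\nu))$ and set $\Gamma$ of types such that, for $i\ne j$, $\ \mathrm{tp}(a_ib_j)\in\Gamma\iff i<j$.

**1.2 Definition.** A *$\theta$-ray* is a sequence $\mathbf a=\langle t(i):i\in\mathrm{Ord}\rangle$, where $t$ is a $\theta$-tuple of unary terms of some $\Phi$, evaluated in a copy of $\Phi(\mathrm{Ord})$ inside $\mathfrak C$.

Given a tuple of terms $t(\bar x,\bar y)$ and indices $\bar x<\bar y_0<\bar y_1<\cdots$, the sequence $\langle t(\bar x,\bar y_i):i\in\mathrm{Ord}\rangle$ is a ray. We call it the ray of $t(\bar x,-)$.

**1.3 Claim.** *Let $\mathbf a$ be a $\nu$-ray and $b$ a $\nu$-tuple. There is a type $\mathrm{Av}(\mathbf a,b)$ which equals $\mathrm{tp}(a_ib)$ for all but fewer than $h(\nu)$ indices $i$.*

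*Proof.* Some type $p$ occurs for a proper class of $i$. Suppose $X$ is a set of exceptions of order type $h(\nu)$. Choose a set $Y$ of later non-exceptions of the same order type.

For $j<h(\nu)$, the first $j$ members of $X$ followed by $Y$ have order type $h(\nu)$. So an automorphism sends the corresponding subsequence to $\langle a_i:i<h(\nu)\rangle$. Let $b_j$ be the image of $b$. Then $\mathrm{tp}(a_ib_j)\neq p$ iff $i<j$, contradicting $(*)_\nu$. $\square_{1.3}$

**1.4 Definition.** Two rays *agree at level $\nu$* if they have the same average at every $\nu$-tuple. They are *parallel* if they agree at every level.

**1.5 Observation.** 1) Averages commute with automorphisms and with passing to subtuples.

2) Averages of a $\nu$-ray at $\nu$-tuples are determined by any $h(\nu)$ of its members. So two $\nu$-rays with a common subsequence of length $h(\nu)$ agree at level $\nu$.

3) Different choices of the $\bar y_i$ in 1.2 give parallel rays. [Why? A third choice takes unboundedly many blocks from each.]

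4) Whether the rays of $t(\bar x,-)$ and $t'(\bar x,-)$ agree at level $\nu$ depends neither on $\bar x$ nor on the copy of $\Phi(\mathrm{Ord})$. [Why? By 2), a disagreement is witnessed by a set, which an automorphism transports.]

## §2 Moving Many Indices

**2.1 Definition.** Fix $n<\omega$. A *marked order* is a linear order $I$ with a set $Y\subseteq I$ of *marks*. Each $y\in Y$ comes with an immediate successor $z_y$ and an increasing $n$-tuple $\bar x_y<y$. We require that $Y$, $Z=\{z_y:y\in Y\}$ and $\bigcup_y\bar x_y$ be pairwise disjoint.

A subset $I'$ is a *marked suborder* if, for $y\in Y$, we have $y\in I'\iff z_y\in I'$, and $y\in I'\Rightarrow\bar x_y\subseteq I'$. It inherits the marks. Every marked order is the directed union of its finite marked suborders.

**2.2 Main Lemma.** *Let $\Phi$ have size $\theta$, and let $s(\bar x,y)$, $s'(\bar x,y,z)$ be $\theta$-tuples of terms, with $\bar x$ of length $n$. Suppose the rays of $s(\bar x,-)$ and $s'(\bar x,-,-)$ agree at level $h^2(\theta)$.*

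*Then there are $\Psi\ge\Phi$ of size $\theta$ and, for every marked order $I$, an embedding*
$$\Pi_I:\Phi(I\setminus Z)\to\Psi(I)$$
*such that:*

- *(a) $\Pi_I(s(\bar x_y,y))=s'(\bar x_y,y,z_y)$ for every mark $y$;*
- *(b) the maps commute with isomorphisms of marked orders and with inclusions of marked suborders;*
- *(c) if there are no marks, $\Pi_I$ is the inclusion.*

*Proof.* **Stage A: one mark.** Let $\Phi'\ge\Phi$ have size $\rho\le h(\theta)$. We find $\Phi''\ge\Phi'$ of size $\rho$, with maps satisfying (a)–(c) for orders having at most one mark.

Place $\Phi'(h(\rho))$ in $\mathfrak C$. For $\bar x<y<z<h(\rho)$ let $B=\Phi'(h(\rho)\setminus[y,z])$, so $|B|\le h^2(\theta)$. Then
$$s(\bar x,y)\equiv_B s'(\bar x,y,z).$$
[Why? Replace the interval $[y,z]$ by a well order $L$ of length $h^3(\theta)$ beginning with $y,z$. All $s(\bar x,y')$ with $y'\in L$ have one type over $B$, which is therefore the average. The same holds for all $s'(\bar x,y',z')$ with $y'<z'$ in $L$. The two averages are equal by assumption and 1.5(4).]

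Let $g_{\bar x,y,z}$ be an automorphism witnessing this. Extract $\Phi''$ from the terms of $\Phi'$ and the functions
$$(\bar v,\bar x,y,z)\mapsto g_{\bar x,y,z}(\sigma(\bar v)).$$
There is one such function for each term $\sigma$ of $\Phi'$ and each order pattern of the variables in which $\bar v$ avoids $(y,z]$.

For an order $I$ with the single mark $y$, send $\sigma(\bar v)$ to the value of the corresponding new term at $(\bar v,\bar x_y,y,z_y)$. By 0.6, for finite $I$ this is an embedding which satisfies (a) and fixes $\Phi'(I\setminus\{y,z_y\})$. It is given by terms, so (b) holds. For infinite $I$ take the union.

**Stage B: a separate map for each index.** Iterate Stage A to get an increasing continuous chain $\langle\Phi_\xi:\xi\le h(\theta)\rangle$ with $\Phi_0=\Phi$, together with one-mark maps $\pi^\xi$ from $\Phi_\xi$ to $\Phi_{\xi+1}$. Place $\Phi_{h(\theta)}(h(\theta))$ in $\mathfrak C$.

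Let $I$ be a finite marked order whose points are ordinals below $h(\theta)$, with marks $y_1<\dots<y_k$. Put $I_\ell=I\setminus\{z_{y_m}:m>\ell\}$. Regarding $y_\ell$ as the only mark of $I_\ell$, we have
$$\pi^{y_\ell}:\Phi_{y_\ell}(I_{\ell-1})\to\Phi_{y_\ell+1}(I_\ell).$$
Let $\Pi^*_I=\pi^{y_k}\circ\dots\circ\pi^{y_1}$, restricted to $\Phi(I\setminus Z)$.

Clause (a) holds, because the other maps fix $s(\bar x_{y_\ell},y_\ell)$ before step $\ell$ and fix its image afterwards.

Also $\Pi^*_I$ extends $\Pi^*_{I'}$ for every marked suborder $I'$. Indeed, by induction on $\ell$, the elements coming from $I'$ have their indices in $I'\cap I_\ell$ after step $\ell$. On them, step $\ell$ is the identity if $y_\ell\notin I'$, and is the corresponding step of $\Pi^*_{I'}$ otherwise.

**Stage C: extraction.** For each isomorphism type of finite marked order and each term $\sigma$ of $\Phi$ in its points outside $Z$, consider the function $I\mapsto\Pi^*_I(\sigma)$ on increasing tuples from $h(\theta)$. There are $\theta$ such functions. Extract $\Psi$ from them and the terms of $\Phi$.

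The new terms define $\Pi_I$ for finite $I$. By 0.6 these maps are embeddings satisfying (a)–(c). For infinite $I$ take the union. $\square_{2.2}$

**2.3 Claim.** *Two $\theta$-rays $\mathbf a,\mathbf b$ which agree at level $h^2(\theta)$ are parallel.*

*Proof.* Let $e$ be a $\nu$-tuple, $\nu\ge\theta$.

**Case I: both rays are given by terms in one copy of some $\Phi(\mathrm{Ord})$.** We may assume that $\Phi$ has size $\theta$. Apply 2.2 with $n=0$, $s(y)=a_y$ and $s'(y,z)=b_y$. Let $I$ be the ordinal consisting of $h(\nu)$ unmarked points followed by $h(\nu)$ pairs $(y,z_y)$.

The map $\Pi_I$ sends a subsequence of $\mathbf a$ to a sequence consisting of $h(\nu)$ members of $\mathbf a$ followed by $h(\nu)$ members of $\mathbf b$. So this mixed sequence is conjugate to part of a ray. By 1.3, all but fewer than $h(\nu)$ of its members have the same type with $e$. Hence $\mathrm{Av}(\mathbf a,e)=\mathrm{Av}(\mathbf b,e)$.

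**Case II: in general.** Let $\rho=h^3(\theta)$, and let the rays come from copies of $\Phi_a(\mathrm{Ord})$ and $\Phi_b(\mathrm{Ord})$. Choose a model $N$ containing $e$, $\Phi_a(\rho)$ and $\Phi_b(\rho)$. Choose $\gamma\ge\rho$ above all exceptions for $e$ in both rays.

Extract a blueprint from constants for $N$ and the terms of $\Phi_a$ and $\Phi_b$, evaluated at fixed indices below $\rho$ and variable indices $\gamma+i$. Place it over $N$. We obtain rays $\mathbf a',\mathbf b'$ as in Case I such that:

- $(\mathbf a{\restriction}\rho)^\frown\mathbf a'$ and $(\mathbf b{\restriction}\rho)^\frown\mathbf b'$ are rays;
- $\mathrm{Av}(\mathbf a',e)=\mathrm{Av}(\mathbf a,e)$ and $\mathrm{Av}(\mathbf b',e)=\mathrm{Av}(\mathbf b,e)$.

By 1.5(2), $\mathbf a'$ agrees with $\mathbf a$, and $\mathbf b'$ with $\mathbf b$, at level $h^2(\theta)$. So Case I applies to $\mathbf a',\mathbf b'$. $\square_{2.3}$

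**2.4 Conclusion.** Call the first $h^3(\theta)$ members of a $\theta$-ray its *base*. *Two $\theta$-rays with the same base are parallel. Hence $\mathrm{Av}(\mathbf a,b)=\mathrm{Av}(\mathbf a,b')$ whenever $b,b'$ are conjugate over the base of $\mathbf a$, whatever their length.*

## §3 Approximating a Type

Extraction preserves only configurations involving finitely many indices, so it need not preserve an average. We therefore also extract functions that witness the required average.

**3.1 Claim.** *Let $a$ be a $\rho$-tuple and $M$ be $h(\rho)^+$-saturated. There is $A\subseteq M$ with $|A|\le h(\rho)$ such that, for $\rho$-tuples $b,b'$ from $M$, $b\equiv_Ab'$ implies $ab\equiv ab'$.*

*Proof.* Otherwise choose $b_i,b_i',a_i$ in $M$ for $i<h(\rho)$ as follows. The tuples $b_i,b_i'$ are conjugate over everything chosen earlier, but $ab_i\not\equiv ab_i'$. Then $a_i$ realizes the type of $a$ over everything chosen so far. Now $a_ib_j\equiv a_ib_j'$ iff $i<j$, contradicting $(*)_\rho$. $\square_{3.1}$

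**3.2 Definition.** Fix $a,M,A,\rho$ as in 3.1.

1) For any $\rho$-tuple $b$ in $\mathfrak C$, let $r(b)=\mathrm{tp}(ab')$, where $b'\equiv_Ab$ lies in $M$. This is well defined, is invariant under automorphisms over $A$, and commutes with passing to subtuples.

2) For $\nu\le\rho$, a tuple $c$ is *$\nu$-free* over a model $N\supseteq A$ if for every $\nu$-tuple $b$ there is $c'\equiv_Nc$ with $\mathrm{tp}(c'b)=r(b)$. This notion is invariant over $A$, and persists when $N$ shrinks to a submodel containing $A$.

**3.3 Claim.** *Let $a$ be a $\nu$-tuple, with $h(\nu)\le\rho$. Let $\langle N_j\rangle$ be an increasing chain of models containing $A$, and let $c_j$ be a tuple from $N_{j+1}$ which is $h(\nu)$-free over $N_j$. Then for every $\nu$-tuple $b$ we have $\mathrm{tp}(c_jb)=r(b)$ for all but fewer than $h(\nu)$ indices $j$.*

*Proof.* Suppose not. Passing to a subsequence and shrinking the models at limit stages, we may assume that the chain is continuous and that every $j<h(\nu)$ is an exception.

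We choose an increasing continuous sequence of embeddings $f_j:N_j\to\mathfrak C$, with $f_0$ the identity, and tuples $b_j$. Given $f_j$, extend it to an automorphism $g$ and let $b_j=g(b)$. Since $g(c_j)$ is $h(\nu)$-free over $f_j(N_j)$, there is an automorphism $g'$ over $f_j(N_j)$ such that $d_j=g'g(c_j)$ satisfies
$$\mathrm{tp}(d_jb_i)=r(b_i)\quad\text{for all }i\le j.$$
Let $f_{j+1}=g'g{\restriction}N_{j+1}$.

For $i<j$ we have $\mathrm{tp}(d_ib_j)=\mathrm{tp}(c_ib)\ne r(b)$. For $i\ge j$ we have $\mathrm{tp}(d_ib_j)=r(b_j)=r(b)$. This contradicts $(*)_\nu$. $\square_{3.3}$

**3.4 Lemma.** *Let $\theta\le\nu$, let $a$ be a $\theta$-tuple, and let $M$ be $h^4(\nu)^+$-saturated. There is a $\theta$-ray $\mathbf p$ with base in $M$ such that $\mathrm{Av}(\mathbf p,b)=\mathrm{tp}(ab)$ for every $\nu$-tuple $b$ from $M$.*

*Proof.* Write $\nu_k=h^k(\nu)$. Take $A$ and $r$ for $\rho=\nu_2$, so $|A|\le\nu_3$. By the presentation theorem [Sh:394, 0.5], expand $M$ by $LS(\mathfrak K)$ functions so that all substructures are $\le_{\mathfrak K}M$.

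For $j<\nu_4+\nu_2$, let $N_j$ be generated by $A$ and the $c_i$ with $i<j$, and choose $c_j\equiv_{N_j}a$ in $M$. Each $c_j$ is $\nu_2$-free over $N_j$. [Why? Given $b$, take $b'\equiv_{N_j}b$ in $M$. An automorphism over $N_j$ sending $b'$ to $b$ sends $a$ to a suitable $c'$.]

Let $D=\{c_j:j\ge\nu_4\}$. By 3.3 applied at $\nu_1$:

$(\otimes)$ For every $\nu_1$-tuple $b$ there is $d\in D$ with $\mathrm{tp}(db)=r(b)$.

For $j<\nu_4$ and $d\in D$, choose an automorphism $g_{j,d}$ over $N_j$ sending $c_j$ to $d$. Extract a blueprint from the following $\nu_3$ functions:

1. the terms of the expansion, with parameters in $A$, applied to entries of $c_{j_1},\dots,c_{j_k}$ (dummy variables allowed);
2. constants listing a model that contains $A$ and the entries of the members of $D$;
3. the functions $(j_1,\dots,j_k)\mapsto g_{j_k,d}(F(j_1,\dots,j_k))$, for $d\in D$ and $F$ as in 1.

Place it in $\mathfrak C$ over the constants. The functions in 1 form a smaller blueprint $\Phi_0$. Let $\langle c_j':j\in\mathrm{Ord}\rangle$ be its ray corresponding to $\langle c_j\rangle$.

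For every ordinal $j$ and every $d\in D$, the functions in 3 define an embedding of $\Phi_0(j+1)$ which fixes $\Phi_0(j)$ and sends $c_j'$ to $d$. This holds on finite sets of indices by 0.6, and hence on their directed union. So by $(\otimes)$, $c'_j$ is $\nu_1$-free over $\Phi_0(j)$.

By 3.3, the average of $\langle c_j'\rangle$ at every $\nu$-tuple $b$ is $r(b)$. Finally, move the base of this ray into $M$ by an automorphism over $A$. This preserves $r$, so the resulting ray is as required. $\square_{3.4}$

## §4 EM Models on Trees

Fix $\kappa=\beth_\kappa>LS(\mathfrak K)$ of cofinality $\aleph_0$. Note that $\nu<\kappa$ implies $h(\nu)<\kappa$.

Call $M$ *special* if it is the union of an increasing $\omega$-chain of models of size $<\kappa$ such that, for each $\chi<\kappa$, all but finitely many of them are $\chi$-saturated. Special models have cardinality $\kappa$, and every model of cardinality $\kappa$ extends to one.

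**4.1 Context.** Let $M$ be special and $c$ a finite tuple. Choose a model $Q$ of size $\kappa$ containing $M$ and $c$. Choose alternately increasing chains $Q_n$ and $M_n$, the latter from the chain witnessing that $M$ is special, such that:

- $\bigcup_nQ_n=Q$, $\ \bigcup_nM_n=M$, $\ c\subseteq Q_0$ and $M_n\subseteq Q_{n+1}$;
- $\theta_n=\|Q_n\|<\kappa$, and $M_n$ is $h^{10}(\theta_n)^+$-saturated.

Let $\nu_n=h^6(\theta_n)$. We make three further choices, the first two by 3.4.

1. $\mathbf p_n$ is a $\theta_n$-ray with base in $M_n$ such that $\mathrm{Av}(\mathbf p_n,b)=\mathrm{tp}(Q_nb)$ for all $\nu_n$-tuples $b$ from $M_n$. Its members are indexed by $Q_n$.
2. $D_n$ is the base of the $\theta_n$-ray $\mathbf p_{n+1}{\restriction}Q_n$, regarded as one $h^3(\theta_n)$-tuple. Then $\mathbf d_n$ is an $h^3(\theta_n)$-ray with base in $M_n$ such that $\mathrm{Av}(\mathbf d_n,b)=\mathrm{tp}(D_nb)$ for all $\nu_n$-tuples $b$ from $M_n$.
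3. $A_n\subseteq M_n$ has size $\le\nu_n$ and contains the bases of $\mathbf p_n$ and $\mathbf d_n$, as well as $M_{n-1}$ if $n>0$.

Thus $A_n\subseteq A_{n+1}\cap Q_{n+1}$, $\ D_n\subseteq A_{n+1}$ and $\bigcup_nA_n=M$.

**4.2 Claim.** *There is a blueprint $\Phi$ of size $\kappa$ with tuples of terms $u_n(\bar x)$, indexed by $A_n$, and $t_n(\bar x,y)$, indexed by $Q_n$, where $\bar x$ has length $n$, such that:*

- *(a) $u_n(\bar x)$ is a copy of $A_n$, $t_n(\bar x,y)$ is a copy of $Q_n$, and $t_{n+1}(\bar x,y,z){\restriction}A_n=u_n(\bar x)$;*
- *(b) if $g$ is an automorphism with $g{\restriction}A_n=u_n(\bar x)$, then the ray of $t_n(\bar x,-)$ is parallel to $g(\mathbf p_n)$;*
- *(c) the rays of $t_n(\bar x,-)$ and of $t_{n+1}(\bar x,-,-){\restriction}Q_n$ are parallel.*

*Proof.* Choose $\gamma\ge\kappa$ so large that, for all $n$ and $y$, the $(\gamma+y)$-th members $p_n^y$ of $\mathbf p_n$ and $d_n^y$ of $\mathbf d_n$ satisfy
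$$p_n^y\equiv_{A_n}Q_n,\qquad d_n^y\equiv_{A_n}D_n.$$
Let $f_{n,y}$ be an automorphism over $A_n$ sending $D_n$ to $d_n^y$. For increasing tuples from $h(\kappa)$, with $\bar x$ of length $n$, put
$$g_{\langle\rangle}=\mathrm{id},\qquad g_{\bar xy}=g_{\bar x}\circ f_{n,y},\qquad u_n(\bar x)=g_{\bar x}{\restriction}A_n,\qquad t_n(\bar x,y)=g_{\bar x}(p_n^y).$$

Extract $\Phi$ from these functions together with the following ones. Take each term of the blueprints generating $\mathbf p_n$ and $\mathbf d_n$, evaluate it at fixed indices of the base and at variable indices $\gamma+y$ with $y>\bar x$, and apply $g_{\bar x}$. We may take those blueprints of size $<\kappa$, so there are $\kappa$ functions in all.

Clause (a) holds before extraction, so it holds after.

Let $D(\bar x,y)$ be the image of $D_n$ under $u_{n+1}(\bar x,y)$. Before extraction it equals $g_{\bar x}(d_n^y)$. The additional terms therefore ensure that in $\Phi(\mathrm{Ord})$:

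- the image under $u_n(\bar x)$ of the base of $\mathbf p_n$, followed by $\langle t_n(\bar x,y):y>\bar x\rangle$, is a ray;
- the image under $u_n(\bar x)$ of the base of $\mathbf d_n$, followed by $\langle D(\bar x,y):y>\bar x\rangle$, is a ray.

By 2.4 this gives (b), and also shows that the ray of $D(\bar x,-)$ is parallel to $g(\mathbf d_n)$.

For (c) we may assume that $g$ is the identity. Let $b$ be an $h^2(\theta_n)$-tuple, and choose $b'\equiv_{A_n}b$ in $M_n$. By 2.4,
$$\mathrm{Av}(\mathbf d_n,b)=\mathrm{Av}(\mathbf d_n,b')=\mathrm{tp}(D_nb').$$
So $D(\bar x,y)\,b\equiv D_nb'$ for all large $y$.

For such $y$, the sequence $\langle t_{n+1}(\bar x,y,z){\restriction}Q_n:z>y\rangle$ is a tail of a ray with base $D(\bar x,y)$. By 1.5(2), its average at $b$ is
$$\mathrm{Av}(\mathbf p_{n+1}{\restriction}Q_n,b')=\mathrm{tp}(Q_nb')=\mathrm{Av}(\mathbf p_n,b')=\mathrm{Av}(\mathbf p_n,b).$$
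Hence we can choose $y_0<z_0<y_1<z_1<\cdots$ so that every $t_{n+1}(\bar x,y_i,z_i){\restriction}Q_n$ has this type with $b$. The two rays in (c) thus agree at level $h^2(\theta_n)$, and 2.3 applies. $\square_{4.2}$

**4.3 Construction.** Let $\Phi^0=\Phi$. Given $\Phi^n$, apply 2.2 to $s=t_n$ and $s'=t_{n+1}{\restriction}Q_n$, which is legitimate by 4.2(c). We obtain $\Phi^{n+1}\ge\Phi^n$ of size $\kappa$ and maps $\Pi^n$.

A *tree* is a set $T$ of sequences of ordinals of length $\le\omega$, closed under initial segments. Its finite members are *nodes* and its infinite members are *branches*. A *tree embedding* is an injection preserving length, restrictions and the lexicographic order, in which a proper initial segment comes first.

Call $w\subseteq T$ *$n$-separated* if its nodes have length $\le n$ and its branches have distinct restrictions to $n+1$. Let $I_n(w)$ be the set of nonempty initial segments of length $\le n+1$ of members of $w$, ordered lexicographically.

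If $w$ is $n$-separated, we mark $I_{n+1}(w)$ by setting, for each branch $\eta\in w$,
$$y=\eta{\restriction}(n+1),\qquad z_y=\eta{\restriction}(n+2),\qquad \bar x_y=(\eta{\restriction}1,\dots,\eta{\restriction}n).$$
Since $\eta$ is the only member of $w$ extending $y$, this is a marked order. Moreover $I_{n+1}(w)\setminus Z=I_n(w)$, and subsets of $w$ give marked suborders. So we have embeddings
$$\Pi^n:\Phi^n(I_n(w))\to\Phi^{n+1}(I_{n+1}(w)),$$
compatible with inclusions of the sets $w$.

A finite $w$ is $n$-separated for all large $n$. Let $M(w)$ be the direct limit of the maps above, and let $M(T)\in K$ be the direct limit of the $M(w)$ for finite $w\subseteq T$.

By 2.2(b), tree embeddings induce embeddings of the models, functorially. For a subtree $T'\subseteq T$ we regard $M(T')$ as a submodel of $M(T)$. Also $\|M(T)\|\le|T|+\kappa$. For every $n$-separated $w$, even an infinite one, taking unions gives a canonical embedding $\Phi^n(I_n(w))\to M(T)$.

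For a node $\sigma$ of length $n$, let $u_\sigma$ be the image of $u_n(\sigma{\restriction}1,\dots,\sigma{\restriction}n)$. For a branch $\eta$, the images of the tuples $t_n(\eta{\restriction}1,\dots,\eta{\restriction}(n+1))$ extend one another, by 2.2(a). They are embeddings of the models $Q_n$, so their union is an embedding
$$e_\eta:Q\to M(T).$$
Put $c_\eta=e_\eta(c)$ and $b_\eta=e_\eta{\restriction}M$.

**4.4 Claim.** *For branches $\eta,\eta'$ of $T$:*

- *(a) $c_\eta b_\eta\equiv cM$;*
- *(b) $b_\eta=\bigcup_nu_{\eta\restriction n}$;*
- *(c) if $\eta'{\restriction}k=\eta{\restriction}k$ and $\eta'(k)<\eta(k)$, then $\mathrm{tp}(c_\eta b_{\eta'})=\mathrm{Av}(\mathbf p_k{\restriction}c,M)$.*

*Proof.* Clause (a) holds because $e_\eta$ is an embedding. Clause (b) follows from 4.2(a), since by 2.2(b),(c) the map $\Pi^n$ fixes $u_n(\eta{\restriction}1,\dots,\eta{\restriction}n)$.

By functoriality, the type in (c) depends only on $k$. To compute it, take a tree with branches $\eta'$ and $\eta_j$ $(j<h(\kappa))$, all extending one node $\sigma$ of length $k$, with $\eta'(k)<\eta_0(k)<\eta_1(k)<\cdots$. Place its model in $\mathfrak C$.

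The set $w=\{\eta_j:j<h(\kappa)\}$ is $k$-separated, and $I_k(w)$ is well ordered. Extend the canonical image of $\Phi(I_k(w))$ to a copy of $\Phi(\mathrm{Ord})$. In this copy $u_k(\bar x)=u_\sigma$, where $\bar x$ lists the nonempty initial segments of $\sigma$, and the $c_{\eta_j}$ begin the ray of $t_k(\bar x,-){\restriction}c$.

Let $g$ be an automorphism extending $e_{\eta'}$. Then $g{\restriction}A_k=u_\sigma$. By 4.2(b) and 1.3, some $j$ satisfies
$$\mathrm{tp}(c_{\eta_j}b_{\eta'})=\mathrm{Av}(g(\mathbf p_k){\restriction}c,\;g{\restriction}M)=\mathrm{Av}(\mathbf p_k{\restriction}c,M).\qquad\square_{4.4}$$

## §5 Many Models

**5.1 Theorem.** *In Context 4.1, suppose that*
$$\mathrm{tp}(cM)\ne\mathrm{Av}(\mathbf p_k{\restriction}c,M)\quad\text{for every }k<\omega.$$
*If $2^\kappa<\nu=\mathrm{cf}(\nu)\le\lambda$, then $\mathfrak K$ has $2^\nu$ models of cardinality $\lambda$, none embeddable in another.*

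*Proof.* For each $\delta<\nu$ of cofinality $\aleph_0$, fix an increasing $\omega$-sequence $\eta_\delta$ with limit $\delta$. For a set $S$ of such ordinals, let
$$T_S={}^{\omega>}\lambda\cup\{\eta_\delta:\delta\in S\}.$$
The model $M(T_S)$ has cardinality $\lambda$. For the lower bound, note that the nodes of length $1$ form a $1$-separated set.

There are $2^\nu$ sets $S$ with pairwise stationary differences. So it suffices to refute the existence of an embedding $f:M(T_S)\to M(T_{S'})$ when $S\setminus S'$ is stationary.

**Choosing a branch.** For each node $\sigma$, choose a subtree $s(\sigma)\subseteq T_{S'}$ of size $\le\kappa$ such that $f(u_\sigma)$ lies in $M(s(\sigma))$. For a branch $\xi$ of $T_S$, put $s(\xi)=\bigcup_ns(\xi{\restriction}n)$. By 4.4(b), $f(b_\xi)$ lies in $M(s(\xi))$.

Take a continuous chain $\langle\mathfrak B_\alpha:\alpha<\nu\rangle$ of elementary submodels of a large $(\mathcal H(\Theta),\in)$, each of size $<\nu$, with $\mathfrak B_\alpha\cap\nu\in\nu$. Let $\mathfrak B_0$ include $2^\kappa+1$ and contain $f$, $s$, the two trees, the ladder system, and the data of 4.3.

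The set $E=\{\alpha:\mathfrak B_\alpha\cap\nu=\alpha\}$ is a club. Choose a limit point $\delta$ of $E$ in $S\setminus S'$, and let $\eta=\eta_\delta$. Every $\eta{\restriction}n$ belongs to $\mathfrak B_\delta$, so $s(\eta)\subseteq\mathfrak B_\delta$.

**Finitely many parameters.** There is a finite $w\subseteq T_{S'}$ such that $f(c_\eta)$ lies in $M(W)$, where $W$ is the tree generated by $w$.

A branch of $T_{S'}$ all of whose finite initial segments are in $\mathfrak B_\delta$ is $\eta_\gamma$ for some $\gamma\le\delta$. Since $\delta\notin S'$, we have $\gamma<\delta$, so the branch itself is in $\mathfrak B_\delta$. Therefore every $\zeta\in w\setminus\mathfrak B_\delta$ has a longest initial segment $\zeta^-$ in $\mathfrak B_\delta$, and its next entry $\alpha_\zeta$ is not in $\mathfrak B_\delta$.

Let $w^-$ consist of:

- the members of $w\cap\mathfrak B_\delta$;
- the nodes $\zeta^-$;
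- the nodes $\zeta^-{}^\frown\langle\alpha_\zeta^*\rangle$, where $\alpha^*_\zeta=\min((\mathfrak B_\delta\cap\lambda)\setminus\alpha_\zeta)$, whenever this minimum exists.

Choose $\beta\in E\cap\delta$ with $w^-\in\mathfrak B_\beta$. Let $W^-$ be the tree generated by $w^-$, and let $k$ be least with $\eta(k)\ge\beta$.

**Reflecting the branch.** Call branches $\xi,\xi'$ of $T_S$ extending $\eta{\restriction}k$ *similar* if there is a tree isomorphism
$$s(\xi)\cup W^-\to s(\xi')\cup W^-$$
which fixes $W^-$ and whose induced map sends $f(b_\xi)$ to $f(b_{\xi'})$.

The trees, their models and the tuples involved have size $\le\kappa$, so there are at most $2^\kappa$ similarity classes. The relation belongs to $\mathfrak B_\beta$, and $2^\kappa\subseteq\mathfrak B_\beta$. Hence $\eta$ is similar to some $\eta'\in\mathfrak B_\beta$, say by $\pi$. Note that $\eta'(k)<\beta\le\eta(k)$.

The domain and range of $\pi$ lie in $\mathfrak B_\delta$, and $\pi$ extends by the identity on $W$ to a tree isomorphism. [Why? Each member of $W\setminus\mathfrak B_\delta$ extends some $\zeta^-{}^\frown\langle\alpha_\zeta\rangle$. Its position relative to a sequence $\tau\in\mathfrak B_\delta$ is determined by the position of $\tau$ relative to $\zeta^-$ and, if defined, to $\zeta^-{}^\frown\langle\alpha_\zeta^*\rangle$. These nodes are fixed by $\pi$.]

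The induced isomorphism between submodels of $M(T_{S'})$ fixes $f(c_\eta)$ and sends $f(b_\eta)$ to $f(b_{\eta'})$. Therefore $c_\eta b_\eta\equiv c_\eta b_{\eta'}$. By 4.4(a),(c), this says $\mathrm{tp}(cM)=\mathrm{Av}(\mathbf p_k{\restriction}c,M)$, a contradiction. $\square_{5.1}$

## §6 Stability and Superstability

Let $\mathfrak K$ be as in 0.1, and write $\theta=LS(\mathfrak K)$.

**6.1 Main Claim.** *Suppose (A) of 0.1 fails. Let $\kappa=\beth_\kappa>\theta$ have cofinality $\aleph_0$, and let $M=\bigcup_nM_n$ be special of cardinality $\kappa$. For every finite tuple $c$ there is a $\theta$-ray $\mathbf p$, with base in some $M_n$, such that*
$$\mathrm{tp}(cM)=\mathrm{Av}(\mathbf p,M).$$

*Proof.* Hypothesis 1.1 holds by 0.4. Set up Context 4.1. The conclusion of 5.1 would give (A), so its assumption fails for some $k$. Take $\mathbf p=\mathbf p_k{\restriction}c$. $\square_{6.1}$

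**Proof of Theorem 0.1.** Assume that (A) fails, and let $\kappa$ and $M$ be as in 6.1.

(a) By 6.1 and 2.4, the type of a finite tuple over $M$ is determined by a base, which is a sequence of length $h^3(\theta)$ of finite tuples from some $M_n$. Since $\kappa$ is a strong limit, there are at most $\kappa$ such sequences. Every model of cardinality $\kappa$ extends to a special one, and types extend by amalgamation. So there are at most $\kappa$ types of finite tuples over any model of cardinality $\kappa$.

(b) Let $N\le_{\mathfrak K}M$ with $\theta\le\|N\|<\kappa$, let $c$ be any element, and take $\mathbf p$ from 6.1. By an automorphism fixing the base of $\mathbf p$, move its first $h(\|N\|)$ members into a sufficiently saturated $M_n$. The new ray is parallel to $\mathbf p$ by 2.4. By 1.3, one of these members realizes the type of $c$ over $N$. So $M$ is saturated.

(c) Suppose $c,c'$ have the same type over every submodel of $M$ of cardinality $h^2(\theta)$. Take rays $\mathbf p,\mathbf p'$ for them from 6.1. Given an $h^2(\theta)$-tuple $b$, choose $b'$ in $M$ conjugate to $b$ over both bases. Then
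$$\mathrm{Av}(\mathbf p,b)=\mathrm{tp}(cb')=\mathrm{tp}(c'b')=\mathrm{Av}(\mathbf p',b).$$
By 2.3 the rays are parallel, so $c\equiv_Mc'$. $\square_{0.1}$

**6.2 Fact** ([Sh:394, 4.12, 5.4]). *If $\mathfrak K$ is not $(\mu,1)$-superstable, there are an increasing chain $\langle N_n:n<\omega\rangle$ in $K_\mu$ and a finite tuple $c$ such that each $p_n=\mathrm{tp}(c/N_{n+1})$ $\mu$-strongly splits over $N_n$.*

Here $\mu$-strong splitting means the following. There is a sequence $\langle a_i^n:i<\omega\rangle$ of $\mu$-tuples, generated by a blueprint whose constants include $N_n$, such that $da^n_0\not\equiv_{N_n}da^n_1$ for every $d$ realizing $p_n$.

**Proof of Corollary 0.2.** Assume that (A) fails, so 1.1 holds. Take $N_n$ and $c$ as in 6.2, and $\kappa=\beth_\kappa>\mu$ of cofinality $\aleph_0$. Stretch each $\langle N_na_i^n:i<\omega\rangle$ to a ray.

For $i<\kappa$, let $f_{n,i}$ be an automorphism over $N_n$ sending $(a^n_0,a^n_1)$ to $(a^n_{2i},a^n_{2i+1})$. A realization of $f_{n,i}(p_n)$ distinguishes these last two tuples over $N_n$. So by 1.3, any tuple realizes $f_{n,i}(p_n)$ for fewer than $h(\mu)$ indices $i$.

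For $\sigma\in{}^n\kappa$, let $g_\sigma=f_{0,\sigma(0)}\circ\dots\circ f_{n-1,\sigma(n-1)}$. For $\eta\in{}^\omega\kappa$, the maps $g_{\eta\restriction n}{\restriction}N_n$ form an increasing chain of embeddings. Extend their union to an automorphism $g_\eta$.

Let $N\in K_\kappa$ contain $g_\sigma(N_n)$ for all $n$ and all $\sigma\in{}^n\kappa$. For a fixed $d$, the $\eta$ with $g_\eta(c)\equiv_Nd$ are branches of a tree in which every node has fewer than $h(\mu)$ immediate successors. So there are at most $h(\mu)^{\aleph_0}<\kappa$ of them.

Thus there are $\kappa^{\aleph_0}>\kappa$ types of finite tuples over $N$. This contradicts part (a) of the proof of 0.1. $\square_{0.2}$

**6.3 Question.** Can (A) be strengthened to $2^\lambda$ for singular $\lambda$? The trees of [Sh:331] handle all $\lambda$ for first order theories, where nodes carry finite tuples. Our tuples $u_\sigma$ are infinite.
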